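\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\bz}{\mathbf{z}}

\title{Subharmonicity and asymptotic projective flatness\\ of Laughlin states on Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Eum's theorem that the $L^2$ metric of the $\nu=1/k$ Laughlin states on a higher genus Riemann surface becomes projectively flat over the Jacobian as the number $N$ of electrons grows. A pointwise computation and Stokes' theorem show that the squared norm of each state, measured against the theta metric, is subharmonic in the Aharonov--Bohm fluxes up to a relative error $O(1/N)$. Being periodic, it is nearly constant. No estimate for a Coulomb gas is needed. The proof gives the rate $O(1/N)$ in every $C^m$ norm, for any smooth area form on the surface.
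\end{abstract}

\section{Introduction}

In this paper, we study how the $L^2$ inner product of the $\nu=1/k$ Laughlin states \cite{Laughlin} depends on Aharonov--Bohm (AB) fluxes. On a compact Riemann surface $\Sigma$ of genus $g$, these states form a vector bundle $\mathcal V_k$ of rank $k^g$ over the flux torus $Jac(\Sigma)$ \cite{WenNiu,Klevtsov,KZchern}. Its first Chern class determines the flux average of the Hall conductance \cite{NTW}. The conductance at a given flux depends on the Berry curvature itself, and hence on an integral over the positions of all $N$ electrons.

Klevtsov and Zvonkine \cite{KZtest} proposed projective flatness of the Berry connection as a criterion for a state of matter to be topological. On a flat torus it holds exactly \cite{BK1,BK2}. For $k=1$ the curvature can be studied in any genus through the Quillen metric \cite{ASZ,KMMP}. For $g>1$ and all $k$, Eum \cite[Theorem 4.1]{Eum} recently proved that the rescaled $L^2$ metric converges in $C^2$ to the projectively flat theta metric as $N\to\infty$. That proof first identifies a Coulomb gas in the integrand, using identities between the prime form and the Arakelov Green function. It then applies the concentration inequality of \cite{GZ}, proves that the law of the gas is almost invariant in total variation under small area-preserving flows, and deduces that the Abel--Jacobi image of the gas equidistributes.

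Our proof replaces these steps by one differential inequality. Let $u(\xi)$ be the squared $L^2$ norm of a Laughlin state at flux $\xi$, divided by its squared theta norm. This is a function on a compact flat torus, and we show that
\begin{equation}\label{intro}
\square u\geq-\frac{C}{N}\,u,
\end{equation}
where $\square$ is the Laplacian in $\xi$. Since $\square u$ has mean zero, this one-sided bound forces it to be small. The inequality is checked on the integrand, separately for each configuration of electrons. We need no law of large numbers because, after summing over all flux directions, each electron makes the same leading contribution wherever it sits: the trace of a rank one projection.

Two ingredients come from \cite{Eum}. One is the elementary separation of the theta factor in Proposition \ref{average}. The other is the idea of compensating a change of flux by moving every electron a distance of order $1/N$ along a divergence-free vector field. Our vector fields are complex ones, and are an instance of the horizontal lifts used to differentiate $L^2$ metrics on direct images \cite{Berndtsson,Schumacher}. No result of these papers is assumed. Section \ref{review} recalls the states, and Section \ref{main} contains the theorem and its proof.

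\section{Review of Laughlin states on higher genus Riemann surfaces}\label{review}

We use the states and metrics of \cite{Klevtsov}, in the form given in \cite[Section 4.3]{Eum}. Fix an integer $k\geq1$ and a compact Riemann surface $\Sigma$ of genus $g>1$ with a canonical homology basis. Write $\omega=(\omega_1,\dots,\omega_g)^T$ for the normalized holomorphic one-forms and $\tau$ for their period matrix, and put
\[
Y=\im\tau,\qquad \Lambda=\mathbb Z^g+\tau\mathbb Z^g,\qquad Jac(\Sigma)=\mathbb C^g/\Lambda,\qquad \langle x,y\rangle_\tau=x^TY^{-1}y .
\]
By the Riemann--Roch theorem the $\omega_\ell$ have no common zero. Hence
\[
\mu=\frac i2\,\omega^TY^{-1}\wedge\overline\omega
\]
is a smooth positive area form on $\Sigma$. Let $\Delta$ be the vector of Riemann constants with base point $z_0$. For points of the universal cover of $\Sigma$, define
\[
\alpha(z)=\int_{z_0}^z\omega+\frac{\Delta}{g-1},\qquad \mathcal A_N(\bz)=\sum_{j=1}^N\alpha(z_j),\qquad \bz=(z_1,\dots,z_N).
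\]
In the notation of \cite{Eum}, $\alpha(z)=\Delta^z/(g-1)$. The theta functions of level $k$ are
\[
\Theta_r(v)=\sum_{n\in\mathbb Z^g+r/k}\exp\left(\pi ik\,n^T\tau n+2\pi ik\,n^Tv\right),\qquad r\in(\mathbb Z/k\mathbb Z)^g .
\]
For $n,n'\in\mathbb Z^g$ they satisfy
\begin{equation}\label{quasi}
\Theta_r(v+n'+\tau n)=e^{-\pi ik\,n^T\tau n-2\pi ik\,n^Tv}\,\Theta_r(v).
\end{equation}

The Laughlin states of $N$ electrons with AB flux $\xi\in\mathbb C^g$ are
\begin{equation}\label{states}
F_{r,N}(\bz;\xi)=\Theta_r\Big(\mathcal A_N(\bz)+\frac\xi k\Big)J_N(\bz),\qquad
J_N=\prod_{i<j}E(z_i,z_j)^k\prod_j\sigma(z_j)^{k(N-1)/g},
\end{equation}
where $E$ is the prime form and $\sigma$ is Fay's nowhere vanishing $g/2$-differential \cite{Fay}. They are jointly holomorphic in $(\bz,\xi)$. In each $z_j$ they represent sections of a line bundle of degree $N_\Phi=k(N+g-1)$, whose Hermitian metric is
\begin{equation}\label{h}
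\log h_\xi(z)=-\frac{2\pi N_\Phi}{g}|\im\alpha(z)|_\tau^2-4\pi\langle\im\alpha(z),\im\xi\rangle_\tau .
\end{equation}
In particular, $\overline{F_{r,N}}F_{s,N}\prod_jh_\xi(z_j)$ is a smooth single-valued function on $\Sigma^N\times\mathbb C^g$; we recall the verification in Appendix \ref{app}. The explicit form of $J_N$ plays no other role.

\section{Asymptotic projective flatness from subharmonicity}\label{main}

\paragraph{The two metrics and the main result}

Fix a smooth positive area form $dV=e^{\phi}\mu$ on $\Sigma$. In the holomorphic frame \eqref{states} of $\mathcal V_k$, the physical metric and the theta metric are
\[
(\mathbf G_N)_{rs}(\xi)=\int_{\Sigma^N}\overline{F_{r,N}}\,F_{s,N}\prod_{j=1}^Nh_\xi(z_j)\,dV(z_j),\qquad
H(\xi)=e^{\frac{2\pi}{k}|\im\xi|^2_\tau}\,\mathbf 1_{k^g}.
\]
The Berry curvature is $F_{\nabla_N}=\bar\partial(\mathbf G_N^{-1}\partial\mathbf G_N)$, while the curvature of $H$ is
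\[
\bar\partial(H^{-1}\partial H)=\frac{2\pi i}{k}\,\omega_{\rm flux}\mathbf 1_{k^g},\qquad \omega_{\rm flux}=\frac i2\,d\xi^TY^{-1}\wedge d\bar\xi .
\]
We write $\|\cdot\|_{C^m}$ for the supremum over $\xi\in\mathbb C^g$ of all derivatives of order at most $m$.

\begin{theorem}\label{thm}
Define the positive constants
\begin{equation}\label{CN}
C_N=\frac1{\sqrt{\det(2kY)}}\int_{\Sigma^N}e^{2\pi k|\im\mathcal A_N|_\tau^2}\,|J_N|^2\prod_{j=1}^Nh_0(z_j)\,dV(z_j).
\end{equation}
For every fixed $m\geq0$, as $N\to\infty$,
\begin{equation}\label{limit}
\big\|C_N^{-1}H^{-1}\mathbf G_N-\mathbf 1_{k^g}\big\|_{C^m}=O(N^{-1}).
\end{equation}
Consequently, uniformly in $\xi$,
\[
F_{\nabla_N}=\frac{2\pi i}{k}\,\omega_{\rm flux}\mathbf 1_{k^g}+O(N^{-1}).
\]
\end{theorem}

Taking $m=2$ and the Arakelov area form gives \cite[Theorem 4.1]{Eum}, with $O(N^{-1})$ in place of $o(1)$. The proof treats one state at a time. We compute the flux average of its norm, prove \eqref{intro}, and conclude that the norm is close to its average.

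\paragraph{The norm of a state and its flux average}

Fix a nonzero vector $c\in\mathbb C^{k^g}$ and let $\Psi=\sum_rc_rF_{r,N}$. Then
\[
u(\xi):=c^\dagger H^{-1}(\xi)\mathbf G_N(\xi)\,c=\int_{\Sigma^N}p(\bz,\xi)\,d\mu^{\otimes N},\qquad p=|\Psi|^2e^{\psi},
\]
where
\begin{equation}\label{psi}
\psi=\sum_j\log h_\xi(z_j)-\frac{2\pi}k|\im\xi|^2_\tau+\sum_j\phi(z_j).
\end{equation}
Let $\mathbb T=\mathbb C^g/k\Lambda$, and write $\langle f\rangle$ for the mean of a function on $\mathbb T$. By \eqref{quasi},
\[
T(\xi):=e^{-\frac{2\pi}{k}|\im\xi|_\tau^2}\,\Big|\sum_rc_r\Theta_r(\xi/k)\Big|^2
\]
is a smooth function on $\mathbb T$. It does not depend on $N$.

\begin{proposition}\label{average}
With $q=e^{2\pi k|\im\mathcal A_N|_\tau^2}|J_N|^2\prod_jh_0(z_j)e^{\phi(z_j)}$, we have
\begin{equation}\label{factor}
p(\bz,\xi)=q(\bz)\,T\big(\xi+k\mathcal A_N(\bz)\big).
\end{equation}
The function $u$ descends to $\mathbb T$, and $\langle u\rangle=C_N|c|^2$.
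\end{proposition}

\begin{proof}
By \eqref{h}, $\prod_jh_\xi(z_j)=e^{-4\pi\langle\im\mathcal A_N,\im\xi\rangle_\tau}\prod_jh_0(z_j)$. Expanding the square $|\im(\xi+k\mathcal A_N)|_\tau^2$ gives \eqref{factor}, and hence the periodicity of $p$ and $u$.

To compute $\langle T\rangle$, put $\xi=k(x+\tau y)$ with $x,y\in[0,1]^g$. Parseval's identity in $x$ gives
\[
\langle T\rangle=\sum_r|c_r|^2\sum_{n\in\mathbb Z^g+r/k}\int_{[0,1]^g}e^{-2\pi k(n+y)^TY(n+y)}\,dy=\frac{|c|^2}{\sqrt{\det(2kY)}} .
\]
Thus $\langle u\rangle=\langle T\rangle\int_{\Sigma^N}q\,d\mu^{\otimes N}=C_N|c|^2$.
\end{proof}

\paragraph{Almost subharmonicity of the norm}

We pass to the orthonormal coordinates
\[
\zeta=Y^{-1/2}\xi,\qquad a(z)=Y^{-1/2}\alpha(z).
\]
In a local coordinate $z$ on $\Sigma$, the vector $a'=da/dz\in\mathbb C^g$ is holomorphic and nowhere zero, and $\mu=|a'|^2\frac i2dz\wedge d\bar z$. The Laplacians on $\mathbb T$ and on $\Sigma$ are normalized as
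\[
\square=\sum_{\ell=1}^g\partial_{\zeta_\ell}\partial_{\bar\zeta_\ell},\qquad \square_\Sigma=|a'|^{-2}\partial_z\partial_{\bar z}.
\]
Set
\[
t=\frac g{N_\Phi},\qquad \varepsilon_N=\pi(g-1)t+Nt^2\|\square_\Sigma\phi\|_\infty=O(N^{-1}).
\]
The following is the pointwise form of \eqref{intro}.

\begin{proposition}\label{sub}
There is a second order differential operator $\mathcal L$ on $\Sigma^N\times\mathbb T$, with smooth coefficients independent of $\xi$, such that
\[
\int_{\Sigma^N}\mathcal Lp\;d\mu^{\otimes N}=\square u\qquad\text{and}\qquad \mathcal Lp+\varepsilon_Np\geq0 .
\]
\end{proposition}

The operator is
\[
\mathcal L=\sum_{\ell=1}^g\overline V_\ell V_\ell,\qquad
V_\ell=\partial_{\zeta_\ell}-t\sum_{j=1}^NX_\ell^{(j)},\qquad
X_\ell=\frac{\overline{a'_\ell}}{|a'|^2}\,\partial_z ,
\]
where $X_\ell^{(j)}$ is $X_\ell$ acting on $z_j$. The expression for $X_\ell$ does not depend on the coordinate $z$, so it defines a smooth complex vector field on $\Sigma$. The proposition rests on two short lemmas.

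\begin{lemma}\label{stokes}
For every smooth $f$ on $\Sigma^N\times\mathbb T$, we have $\int_{\Sigma^N}\mathcal Lf\,d\mu^{\otimes N}=\square\int_{\Sigma^N}f\,d\mu^{\otimes N}$.
\end{lemma}

\begin{proof}
The one-form $d\bar a_\ell$ is globally defined and closed on $\Sigma$. So for a smooth function $\chi$ on $\Sigma$, the two-form $(X_\ell\chi)\,\mu=\frac i2\,d(\chi\,d\bar a_\ell)$ has integral zero. Hence
\[
\int_{\Sigma^N}V_\ell f\,d\mu^{\otimes N}=\partial_{\zeta_\ell}\int_{\Sigma^N}f\,d\mu^{\otimes N}.
\]
Combine this with the conjugate identity for $\overline V_\ell$ and sum over $\ell$.
\end{proof}

\begin{lemma}\label{levi}
Write $V_\ell=\sum_AV_\ell^A\partial_A$ in local holomorphic coordinates $(z_1,\dots,z_N,\zeta_1,\dots,\zeta_g)$. Then $\mathcal L$ has no first order part:
\[
\mathcal L=\sum_{\ell,A,B}V_\ell^A\,\overline{V_\ell^B}\,\partial_A\bar\partial_B .
\]
In particular, $\mathcal L$ is a real operator that annihilates real parts of holomorphic functions.
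\end{lemma}

\begin{proof}
We must show that $\sum_\ell\overline V_\ell(V_\ell^A)=0$ for each $A$. The $\zeta$-components of $V_\ell$ are constant. The $z_j$-component depends only on $z=z_j$, and since $a'_\ell$ is holomorphic,
\[
\sum_\ell\overline V_\ell(V_\ell^{z_j})
=t^2\sum_\ell\frac{a'_\ell}{|a'|^2}\,\partial_{\bar z}\bigg(\frac{\overline{a'_\ell}}{|a'|^2}\bigg)
=\frac{t^2}{|a'|^2}\,\partial_{\bar z}\bigg(\frac{\sum_\ell|a'_\ell|^2}{|a'|^2}\bigg)=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{sub}]
The identity is Lemma \ref{stokes} with $f=p$. Where $\Psi\neq0$, Lemma \ref{levi} gives $\mathcal L\log|\Psi|^2=0$, so
\begin{equation}\label{pointwise}
\mathcal Lp=p\Big(\mathcal L\log p+\sum_\ell|V_\ell\log p|^2\Big)\geq p\,\mathcal L\psi .
\end{equation}
The set $\{\Psi\neq0\}$ is dense, so $\mathcal Lp\geq p\,\mathcal L\psi$ everywhere by continuity.

It remains to compute $\mathcal L\psi$. By \eqref{h} and \eqref{psi},
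\[
\psi=-\frac{2\pi}t\sum_j|\im a(z_j)|^2-4\pi\sum_j\im a(z_j)\cdot\im\zeta-\frac{2\pi}k|\im\zeta|^2+\sum_j\phi(z_j),
\]
where $x\cdot y=x^Ty$. For holomorphic $\mathbb C^g$-valued functions $f_1,f_2$, we have $\im f_1\cdot\im f_2=\frac12\operatorname{Re}(f_1\cdot\bar f_2-f_1\cdot f_2)$, so Lemma \ref{levi} gives
\[
\mathcal L(\im f_1\cdot\im f_2)=\frac12\operatorname{Re}\sum_\ell V_\ell f_1\cdot\overline{V_\ell f_2}.
\]
Let $e_\ell$ be the standard basis of $\mathbb C^g$, and let $P_j$ be the orthogonal projection onto the line spanned by $a'(z_j)$. Then $V_\ell\zeta=e_\ell$ and $V_\ell\,a(z_j)=-tP_je_\ell$. Whatever the position of $z_j$,
\[
\sum_\ell|P_je_\ell|^2=\sum_\ell P_je_\ell\cdot e_\ell=\operatorname{Tr}P_j=1.
\]
Therefore
\[
\mathcal L|\im a(z_j)|^2=\frac{t^2}2,\qquad \mathcal L\big(\im a(z_j)\cdot\im\zeta\big)=-\frac t2,\qquad \mathcal L|\im\zeta|^2=\frac g2 .
\]
Lemma \ref{levi} also gives $\mathcal L\big(\phi(z_j)\big)=t^2\,\square_\Sigma\phi(z_j)$. Since $g/k=(N+g-1)t$, the terms of order one cancel:
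\begin{align*}
\mathcal L\psi&=-\pi Nt+2\pi Nt-\frac{\pi g}k+t^2\sum_j\square_\Sigma\phi(z_j)\\
&=-\pi(g-1)t+t^2\sum_j\square_\Sigma\phi(z_j)\;\geq\;-\varepsilon_N .
\end{align*}
Together with \eqref{pointwise}, this is the required inequality.
\end{proof}

\paragraph{Proof of the main result}

We now turn the one-sided bound into a $C^m$ estimate, using that the dependence on $\xi$ in \eqref{factor} is through translates of one fixed function.

\begin{proof}[Proof of Theorem \ref{thm}]
Let $W\subset C^\infty(\mathbb T)$ be the span of $T$ and its first and second partial derivatives. This space is finite-dimensional and independent of $N$. All norms on it are equivalent, so there is a constant $K$, independent of $N$, with
\begin{equation}\label{norms}
\|f\|_{C^m}\leq K\langle|f|\rangle
\end{equation}
for all $f\in W$. Both sides are translation invariant, so \eqref{norms} also holds for translates of elements of $W$.

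Fix $\bz$. By \eqref{factor} and the chain rule, and because the coefficients of $\mathcal L$ do not depend on $\xi$, the functions $p(\bz,\cdot)$ and $(\mathcal Lp+\varepsilon_Np)(\bz,\cdot)$ are translates by $k\mathcal A_N(\bz)$ of elements of $W$. Both are nonnegative, the second by Proposition \ref{sub}, so for them the absolute value in \eqref{norms} can be dropped. Integrating over $\bz$ and using $\langle\square u\rangle=0$, we get
\[
\|u\|_{C^m}\leq K\langle u\rangle,\qquad
\|\square u+\varepsilon_Nu\|_{C^m}\leq K\langle\square u+\varepsilon_Nu\rangle=K\varepsilon_N\langle u\rangle .
\]
Hence $\|\square u\|_{C^m}\leq2K\varepsilon_N\langle u\rangle$. On the flat torus, $u-\langle u\rangle=\Gamma*\square u$, where the Green function $\Gamma$ is integrable.\footnote{With respect to normalized Haar measure, $\Gamma=\int_0^\infty(1-\kappa_s)\,ds$, where $\kappa_s$ is the kernel of $e^{s\square}$. The norm $\|1-\kappa_s\|_{L^1}$ is at most $2$ and decays exponentially in $s$.} Since derivatives commute with convolution,
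\[
\|u-\langle u\rangle\|_{C^m}\leq2K\|\Gamma\|_{L^1}\,\varepsilon_N\langle u\rangle .
\]

Let $R_N=C_N^{-1}H^{-1}\mathbf G_N-\mathbf 1_{k^g}$. As $\langle u\rangle=C_N|c|^2$, the last estimate says that $\|c^\dagger R_Nc\|_{C^m}=O(N^{-1})$ for each fixed $c$. By polarization, finitely many choices of $c$ give all the entries of $R_N$, which proves \eqref{limit}. Finally, $H$ is scalar, so for large $N$
\[
F_{\nabla_N}=\bar\partial(H^{-1}\partial H)+\bar\partial\big((\mathbf 1_{k^g}+R_N)^{-1}\partial R_N\big).
\]
The last term is $O(N^{-1})$ by \eqref{limit} with $m=2$.
\end{proof}

\section{Conclusion}

We have derived the asymptotic projective flatness of the physical metric from the holomorphy of the Laughlin states and the relation $N_\Phi=k(N+g-1)$. The interaction between the electrons enters \eqref{pointwise} only through a sum of squares, which never has to be estimated. The error $\varepsilon_N$ has two explicit sources: the Wen--Zee shift $g-1$, and the failure of $dV$ to be a multiple of $\mu$. Both vanish on a flat torus, in agreement with the exact results of \cite{BK1,BK2}.

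We do not claim that the rate $O(N^{-1})$ is optimal. By analogy with the integer case, Klevtsov and Zvonkine \cite{KZtest} expect exponentially small corrections to the adiabatic curvature. Our argument does not reach that precision, and it would be interesting to know whether a closer study of the sum of squares can improve the rate.

\appendix
\section{Automorphy conventions}\label{app}

We check that the integrands defining $\mathbf G_N$ and $C_N$ are functions on $\Sigma^N$. The prime form has weight $-1/2$ in each variable and $\sigma$ has weight $g/2$, so $J_N$ has weight zero in each $z_j$. Up to factors of modulus one, $E(z,w)$ and $\sigma(z)$ are unchanged when $z$ goes around an $a$-cycle. Around the $\ell$-th $b$-cycle they are multiplied by
\[
e^{-\pi i\tau_{\ell\ell}-2\pi i(\alpha_\ell(z)-\alpha_\ell(w))}\qquad\text{and}\qquad e^{(g-1)(\pi i\tau_{\ell\ell}+2\pi i\alpha_\ell(z))},
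\]
respectively \cite[Chapter 1]{Fay}, while $\im\alpha(z)$ increases by $Ye_\ell$. Hence the densities
\[
\|E(z,w)\|^2=|E(z,w)|^2e^{-2\pi|\im(\alpha(z)-\alpha(w))|_\tau^2},\qquad
\|\sigma(z)\|^2=|\sigma(z)|^2e^{2\pi(g-1)|\im\alpha(z)|^2_\tau}
\]
are single-valued. Put $v_j=\im\alpha(z_j)$. The identities
\[
\sum_{i<j}|v_i-v_j|_\tau^2=N\sum_j|v_j|_\tau^2-\Big|\sum_jv_j\Big|_\tau^2,\qquad
kN-\frac{k(N-1)(g-1)}g=\frac{N_\Phi}g
\]
show that the function $q$ of Proposition \ref{average} equals
\[
q=\prod_{i<j}\|E(z_i,z_j)\|^{2k}\prod_j\|\sigma(z_j)\|^{2k(N-1)/g}\,e^{\phi(z_j)}.
\]
This is a smooth function on $\Sigma^N$, positive off the diagonals. By \eqref{factor} and the $k\Lambda$-periodicity of $T$, the function $p$ is smooth on $\Sigma^N\times\mathbb T$. Polarization in $c$ shows that the integrand of each $(\mathbf G_N)_{rs}$ is smooth on $\Sigma^N\times\mathbb C^g$.

\end{document}
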